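# Short proofs of the magnetic Weyl expansion and of adiabatic decoupling for Bloch electrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The semiclassical part of Lein's thesis [L] has two main theorems: the two-parameter expansion of the magnetic Weyl product (Theorem 3.5.2), and the effective dynamics to all orders for a Bloch electron in slowly varying fields (Theorem 4.4.1). We give short, independent proofs of both. The common idea is to treat $\varepsilon$ and $\mu=\varepsilon\lambda$ as independent variables, in which everything is smooth. The first theorem is then Taylor's formula. The second reduces to one linear equation for Wannier functions and needs no pseudodifferential estimates.

## 1. The theorems

Write $D=-i\partial$, and let $C_b^\infty$ denote the smooth functions that are bounded with all derivatives. Let $A$ be a real vector potential on $\mathbb R^d$, polynomially bounded with all derivatives, such that $B_{jk}=\partial_jA_k-\partial_kA_j\in C_b^\infty$. For $0<\varepsilon\le1$ and $0\le\lambda\le1$, put

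$$\mu=\varepsilon\lambda,\qquad B_x(y,z)=\sum_{j,k} B_{jk}(x)y_jz_k,\qquad \Lambda(q,q')=\exp\Big(-i\lambda\int_{[q,q']}A(\varepsilon s)\cdot ds\Big).$$

Let $\mathrm{Op}[K]$ be the operator with integral kernel

$$\Lambda(q,q')\,K\big(\tfrac\varepsilon2(q+q'),\,q-q'\big).\tag{1}$$

The magnetic Weyl quantization of $f$ is $\mathrm{Op}(f)=\mathrm{Op}[\check f]$, where $\check f(x,y)=(2\pi)^{-d}\int e^{iy\cdot\xi}f(x,\xi)\,d\xi$.

Set $x=\frac\varepsilon2(q+q')$, $y=q-q''$ and $z=q''-q'$. Stokes' theorem gives $\Lambda(q,q'')\Lambda(q'',q')=\Lambda(q,q')e^{-i\mu F}$, where

$$F=\int_\triangle B_{x-\varepsilon(sy+tz)}(y,z)\,ds\,dt,\qquad \triangle=\{-\tfrac12\le t\le s\le\tfrac12\}.$$

Hence, whenever the integrals converge absolutely, $\mathrm{Op}[K]\mathrm{Op}[L]=\mathrm{Op}[K\diamond L]$ with

$$(K\diamond L)(x,v)=\int e^{-i\mu F}K(x+\tfrac\varepsilon2z,y)\,L(x-\tfrac\varepsilon2y,z)\Big|_{y=v-z}\,dz.\tag{2}$$

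In terms of symbols this is the magnetic Weyl product

$$(f\sharp g)(x,\xi)=\int e^{i(y\cdot\eta+z\cdot\zeta)}e^{-i\mu F}f(x+\tfrac\varepsilon2z,\xi+\eta)\,g(x-\tfrac\varepsilon2y,\xi+\zeta)\,\frac{dy\,dz\,d\eta\,d\zeta}{(2\pi)^{2d}}.\tag{3}$$

### The product expansion

Fix $\rho\in[0,1]$. The class $S^m$ is defined by $|\partial_x^\alpha\partial_\xi^\beta f|\le C_{\alpha\beta}\langle\xi\rangle^{m-\rho|\beta|}$. For such symbols (3) is read, as in [L], as an oscillatory integral. We prove its existence below.

**Theorem A** ([L, Theorems 3.5.2, 3.5.5, 3.5.6]). *Let $f\in S^{m_1}$, $g\in S^{m_2}$, $m=m_1+m_2$ and $N\ge0$. The following hold uniformly in $\varepsilon$ and $\lambda$.*

*(a) We have*

$$f\sharp g=\sum_{n=0}^N\sum_{k=0}^n\varepsilon^n\lambda^kc_{n,k}+R_N,$$

*where $c_{n,k}\in S^{m-\rho(n+k)}$, and $R_N$, given by (8), is $O(\varepsilon^{N+1})$ in $S^{m-\rho(N+1)}$. With $X=(x,\xi)$,*

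$$c_{n,k}(X)=\!\!\sum_{\substack{k_0+\sum_{j\ge1} jk_j=n\\ \sum_{j\ge1}k_j=k}}\!\!\frac{i^{k+k_0}}{k_0!\cdots k_n!}\,\mathcal L_0^{k_0}\prod_{j=1}^n\mathcal L_j(x,D_{\xi'},D_{\xi''})^{k_j}f(X')g(X'')\Big|_{X'=X''=X}.\tag{4}$$

*Here $\mathcal L_0=\frac12(\partial_{x'}\cdot\partial_{\xi''}-\partial_{\xi'}\cdot\partial_{x''})$ and, for $j\ge1$,*

$$\mathcal L_j(x,y,z)=\frac{(-1/2)^{j+1}}{j!\,(j+1)^2}\sum_{c=1}^j\binom{j+1}{c}\kappa_{jc}\,(y\cdot\nabla_x)^{c-1}(z\cdot\nabla_x)^{j-c}B_x(y,z),\tag{5}$$

*with $\kappa_{jc}=(1-(-1)^{j+1})c-(1-(-1)^c)(j+1)$.*

*(b) There are $p_k(\varepsilon)\in S^{m-2\rho k}$ such that $f\sharp g-\sum_{k\le N}\lambda^kp_k(\varepsilon)=O((\varepsilon\lambda)^{N+1})$ in $S^{m-2\rho(N+1)}$. The term $p_0$ is the non-magnetic Weyl product, and $p_k(\varepsilon)\sim\sum_{n\ge k}\varepsilon^nc_{n,k}$.*

The statement in [L] prints (5) with an extra minus sign. Our sign agrees with [L, Lemma C.1.1] and with the commutation relation $\xi_j\sharp\xi_k-\xi_k\sharp\xi_j=i\mu B_{jk}$.

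### Adiabatic decoupling

Let $\Gamma$ be a lattice with dual lattice $\Gamma^*$ and Brillouin zone $M^*$, and put $\mathbb T=\mathbb R^d/\Gamma$. Let $\phi\in C_b^\infty$ be real. Let $V$ be real, $\Gamma$-periodic and infinitesimally $\Delta$-bounded. (This is the standing hypothesis of [L, §4.1]. Local integrability, offered there as a sufficient condition, does not imply it.) Let $H$ be a self-adjoint extension of

$$\tfrac12\big(D_q-\lambda A(\varepsilon q)\big)^2+V(q)+\phi(\varepsilon q)\quad\text{on }C_c^\infty(\mathbb R^d).$$

The Zak transform $\hat\psi(\xi,y)=\sum_{\gamma\in\Gamma}e^{-i\xi\cdot(y+\gamma)}\psi(y+\gamma)$ identifies $L^2(\mathbb R^d)$ with a space of $L^2(\mathbb T)$-valued functions of $\xi$. These functions are *equivariant*: $\hat\psi(\xi+\gamma^*)=e^{-i\gamma^*\cdot y}\hat\psi(\xi)$. The transform turns $\frac12D^2+V$ into the family $H(\xi)=\frac12(D_y+\xi)^2+V$, with domain $H^2(\mathbb T)$. As in [L], we assume:

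- **Gap.** A family of $r$ consecutive eigenvalues of $H(\xi)$ is separated from the rest of the spectrum for every $\xi$. Its spectral projection $P(\xi)$ is then smooth.
- **Frame.** $\operatorname{Ran}P(\xi)$ has a smooth equivariant orthonormal basis $\varphi(\xi)=(\varphi_1,\dots,\varphi_r)$.

The second assumption is needed only for $d\ge4$. For $d\le3$, every smooth equivariant family of finite-rank orthogonal projections with $P(-\xi)=\overline{P(\xi)}$ has such a frame [P]. The thesis uses the same citation.

View $\varphi(\xi)$ as an isometry $\mathbb C^r\to L^2(\mathbb T)$ and put $E(\xi)=\varphi^*H(\xi)\varphi$. Fourier series, $\hat c(\xi)=\sum_\gamma e^{-i\xi\cdot\gamma}c_\gamma$, identify $\ell^2=\ell^2(\Gamma;\mathbb C^r)$ with $L^2(M^*)\otimes\mathbb C^r$. We regard this as a subspace of $L^2(M^*)\otimes L^2(\mathbb T)$.

**Theorem B** ([L, Theorem 4.4.1]). *For small $\varepsilon$ and all $\lambda\in[0,1]$, there are an orthogonal projection $\Pi$ on $L^2(\mathbb R^d)$, a unitary $U:L^2(\mathbb R^d)\to L^2(M^*)\otimes L^2(\mathbb T)$, and a bounded self-adjoint operator $H_{\rm eff}=\mathrm{Op}(\hat h_{\rm eff})$ on $\ell^2$ such that, uniformly in $\lambda$ and $t$,*

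$$\|[H,\Pi]\|=O(\varepsilon^\infty),\qquad \big\|(e^{-itH}-U^*e^{-itH_{\rm eff}}U)\Pi\big\|=O(\varepsilon^\infty|t|).$$

*The symbol $\hat h_{\rm eff}$ is $\Gamma^*$-periodic in $\xi$ and has a recursively computable expansion in $C_b^\infty$,*

$$\hat h_{\rm eff}\sim\sum_{n\ge0}\varepsilon^n\sum_{k=0}^n\lambda^kh_{n,k},\qquad h_{0,0}=E(\xi)+\phi(x).$$

*Moreover, $U^*|_{\ell^2}=\mathrm{Op}(\hat w)+O(\varepsilon^\infty)$ and $H_{\rm eff}=\mathrm{Op}(\hat w)^*H\,\mathrm{Op}(\hat w)$. Here $\hat w$ is an equivariant symbol with an expansion of the same form and leading term $\varphi$.*

The symbol $\hat w$ plays the role of $u^*\pi_{\rm ref}$ in the formula $h_{\rm eff}=\pi_{\rm ref}\,u\sharp H\sharp u^*\pi_{\rm ref}$ of [L]. The proof in [L] also constructs the complementary block of $u$. That block does not enter the theorem, and we do not construct it.

## 2. Previous proofs and what is new

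**Theorem A.** Müller [M] found the expansion formally. The calculus is due to Măntoiu and Purice [MP], and the expansion without parameters to Iftimie, Măntoiu and Purice [IMP].

Lein [L10, L] expands the exponential and then the flux inside it, regroups the terms, and estimates two families of remainders. Two further arguments give (b). The operator-valued version is in [DLS]. Helffer and Purice [HP, §3.2] treat $\rho=\lambda=1$ starting from (3), by multiplying four Taylor expansions and estimating the cross terms. Gabor frames give a short proof of the composition property for $\rho=0$ [CHP1], which does not by itself give the expansion.

**Theorem B.** Panati, Spohn and Teufel [PST] proved it for bounded $A$, and De Nittis and Lein [DL] for bounded $B$. These proofs need an equivariant operator-valued calculus (see [DLS]) and the Calderón–Vaillancourt theorem. They construct a Moyal projection from local resolvent parametrices, then a Moyal unitary by a second recursion, and correct each at the operator level.

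Dimassi, Guillot and Ralston [DGR] simplified the algebra by constructing an approximate intertwiner directly, and we use their idea. They work in the ordinary Weyl calculus, where the hypotheses fall on $A$ rather than on $B$.

Wannier functions with magnetic phases, and their orthonormalization, go back to Luttinger [Lu] and Nenciu [N]. The results of [N, CIP] require a global spectral gap. Two recent papers allow a local gap and also nontrivial Bloch bundles:

- [CHP2] drops slow variation, uses the magnetic calculus, and obtains dynamics with an error of order $\varepsilon$.
- [CPT] gives an elementary all-orders construction for two-dimensional lattice models in a constant field. It leaves the continuum version of that construction open.

**What is new.** The theorems are known; the contribution is the two proofs.

1. For Theorem A, one derivative bound (Proposition 1) replaces all the remainder estimates. It gives both expansions and their compatibility at once.
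2. For Theorem B, we construct the intertwiner on Wannier kernels, where (2) converges absolutely. Cauchy–Schwarz replaces Calderón–Vaillancourt, and one linear equation replaces the two symbol constructions. No oscillatory integral or parametrix occurs, and Theorem A is not used.

## 3. Proof of Theorem A

Let $Q(\varepsilon,\mu)$ be the right side of (3), with $\varepsilon,\mu\in[-1,1]$ now independent.

**Proposition 1.** *$Q$ is smooth in $(x,\xi,\varepsilon,\mu)$, and $\partial_\varepsilon^j\partial_\mu^kQ$ is bounded in $S^{m-\rho(j+2k)}$.*

*Proof.* Write $v=(y,z)$ and $\theta=(\eta,\zeta)$. Call a smooth function $b(x,v,\varepsilon,\mu)$ a *weight* if it and each of its derivatives are bounded by polynomials in $v$, uniformly in the other variables. Consider the amplitude

$$a=b\,f(x+\tfrac\varepsilon2z,\xi+\eta)\,g(x-\tfrac\varepsilon2y,\xi+\zeta).$$

Define $I_b(f,g)=(2\pi)^{-2d}\iint e^{iv\cdot\theta}a\,dv\,d\theta$ by inserting $e^{-\delta(|v|^2+|\theta|^2)}$ and letting $\delta\downarrow0$. Peetre's inequality gives

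$$|\partial_v^\alpha\partial_\theta^\beta a|\le C_{\alpha\beta}\langle\xi\rangle^m\langle\theta\rangle^{|m_1|+|m_2|}\langle v\rangle^{M_\alpha},$$

with $M_\alpha$ independent of $\beta$. The same bound holds uniformly with the Gaussian inserted. The usual integration by parts replaces $a$ by

$$\langle v\rangle^{-2l}(1-\Delta_\theta)^l\,\langle\theta\rangle^{-2s}(1-\Delta_v)^sa.$$

Choose $2s>|m_1|+|m_2|+2d$, and then $l$ large. This expression is then bounded by $\langle\xi\rangle^m$ times a fixed integrable function of $(v,\theta)$. So the limit exists, and

$$|I_b(f,g)|\le C\langle\xi\rangle^{m_1+m_2}.\tag{6}$$

Derivatives of $a$ in $x,\xi,\varepsilon,\mu$ are finite sums of amplitudes of the same kind, so we may differentiate under the integral. One more integration by parts gives

$$I_{y_jb}(f,g)=I_b(i\partial_{\xi_j}f,g),\qquad I_{z_jb}(f,g)=I_b(f,i\partial_{\xi_j}g).\tag{7}$$

The key point is that **the amplitude in (3) contains $\varepsilon$ only through $\varepsilon v$, and $\mu$ only through $\mu\,y\otimes z$.** Indeed,

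$$e^{-i\mu F}=\Omega(x,\varepsilon v,\mu\,y\otimes z),\qquad \Omega(x,u,\tau)=\exp\Big(-i\sum_{j,k}\beta_{jk}(x,u)\tau_{jk}\Big),$$

with real $\beta_{jk}\in C_b^\infty$. Every derivative of $\Omega$ becomes a weight after this substitution.

By the chain rule, each $\partial_\varepsilon$ therefore produces one factor of $v$, and each $\partial_\mu$ produces two. Thus $\partial_\varepsilon^j\partial_\mu^kQ$ is a finite sum of terms $I_{v^\nu b}(\partial_x^\alpha f,\partial_x^\beta g)$ with $|\nu|=j+2k$ and $b$ a weight.

By (7), each term equals some $I_b(\tilde f,\tilde g)$ in which the orders of $\tilde f$ and $\tilde g$ add up to $m-\rho(j+2k)$. A further $x$-derivative preserves this total order, and a $\xi$-derivative lowers it by $\rho$. Now apply (6). ∎

**The expansions.** Apply Taylor's formula to $t\mapsto Q(t\varepsilon,t\varepsilon\lambda)$. Writing $\partial_1,\partial_2$ for the derivatives in the two parameters, we obtain (a) with

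$$c_{n,k}=\frac{\partial_1^{n-k}\partial_2^kQ(0,0)}{(n-k)!\,k!},\qquad R_N=\frac{\varepsilon^{N+1}}{N!}\int_0^1(1-t)^N\big[(\partial_1+\lambda\partial_2)^{N+1}Q\big](t\varepsilon,t\varepsilon\lambda)\,dt.\tag{8}$$

Proposition 1 gives the stated classes and bounds.

Taylor's formula in $\mu$ alone gives (b), with $p_k(\varepsilon)=\varepsilon^k\partial_2^kQ(\varepsilon,0)/k!$. Expanding this in $\varepsilon$ gives $\sum_{n=k}^N\varepsilon^nc_{n,k}$, with an error $O(\varepsilon^{N+1})$ in $S^{m-\rho(N+1+k)}$.

**The coefficients.** At $\varepsilon=\mu=0$, the weights obtained from $\Omega$ depend only on $x$. For these, $I_b(f,g)=bfg$ by Fourier inversion. By (7), the Taylor series of $Q$ is therefore that of the amplitude, with $y$ replaced by $-D_{\xi'}$ and $z$ by $-D_{\xi''}$.

The shifts of $f$ and $g$ contribute $e^{i\varepsilon\mathcal L_0}$. The phase contributes $\exp(i\lambda\sum_{j\ge1}\varepsilon^j\mathcal L_j)$, where

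$$\mathcal L_j(x,y,z)=-\frac1{(j-1)!}\int_\triangle\big((sy+tz)\cdot\nabla_x\big)^{j-1}B_x(y,z)\,ds\,dt.$$

Taking the coefficient of $\varepsilon^n\lambda^k$ gives (4). Integrating first in $t$ and then in $s$ gives

$$\int_\triangle s^{c-1}t^{j-c}\,ds\,dt=-\frac{(-1/2)^{j+1}\kappa_{jc}}{c\,(j+1-c)(j+1)},$$

and (5) follows from the binomial theorem. ∎

## 4. Proof of Theorem B

We construct an isometry $W:\ell^2\to L^2(\mathbb R^d)$ with $HW-WH_{\rm eff}=O(\varepsilon^\infty)$.

### Step 1. Kernels

Let $G$ be $\Gamma$ with counting measure or $\mathbb R^d$ with Lebesgue measure. Let $p=(x,\varepsilon,\mu)\in\mathbb R^d\times[-1,1]^2$. Call a function of $(x,y)$ *separated* if it is a finite sum of products $b(x)\psi(y)$, with $b\in C_b^\infty$ and $\langle y\rangle^n\psi\in L^2(G)$ for all $n$.

A *kernel on $G$* is a measurable matrix function $K(p,y)$, smooth in $p$, with two properties:

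- For every $n$, the majorant $[K]_n(y)=\langle y\rangle^n\sup_{p,\,|\alpha|\le n}|\partial_p^\alpha K(p,y)|$ lies in $L^2(G)$.
- Its Taylor coefficients in $(\varepsilon,\mu)$ at $(0,0)$ are separated.

We use three spaces:

- $\mathcal M$, the $r\times r$ kernels on $\Gamma$;
- $\mathcal E$, the $1\times r$ kernels on $\mathbb R^d$;
- $\mathcal D$, the set of $w\in\mathcal E$ with $Vw\in\mathcal E$ and $\partial_y^\beta w\in\mathcal E$ for $|\beta|\le2$.

Put $K^*(p,y)=K(p,-y)^*$. Formula (2) defines $w\diamond h$ as a sum over $z\in\Gamma$. It defines $w^*\diamond w'$ as an integral over $z\in\mathbb R^d$, evaluated at $v\in\Gamma$. Since $F(x,-z,-y)=-F(x,y,z)$, we have $(w^*\diamond w)^*=w^*\diamond w$. Finally, define

$$\mathsf H=\tfrac12\sum_j\big(D_{y_j}+\tfrac\varepsilon2D_{x_j}+\mu a_j\big)^2+V(y)+\phi(x+\tfrac\varepsilon2y),$$

$$a_j=\sum_k y_k\int_0^1s\,B_{jk}\big(x+\varepsilon(s-\tfrac12)y\big)\,ds.$$

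For $\mu=\varepsilon\lambda$, formula (1) with $q\in G$ and $q'\in\Gamma$ defines $\mathrm{Op}[K]$ on sequences. It equals $\mathrm{Op}(\hat K)$, where $\hat K$ is the Fourier series or Zak transform of $K$ in $y$. Indeed, the inverse Fourier transform of $\hat K$ in $\xi$ consists of point masses carrying the values of $K$.

**Lemma 2.** *Let $w,w'\in\mathcal E$ and $h\in\mathcal M$.*

*(a) $w\diamond h\in\mathcal E$, $\;w^*\diamond w'\in\mathcal M$, and $\mathsf H\mathcal D\subset\mathcal E$.*

*(b) For every kernel, $\mathrm{Op}[K]$ is uniformly bounded. It is $O(\varepsilon^\infty)$ if the Taylor series of $K$ vanishes. Also,*

$$\mathrm{Op}[w]\mathrm{Op}[h]=\mathrm{Op}[w\diamond h],\qquad \mathrm{Op}[w]^*\mathrm{Op}[w']=\mathrm{Op}[w^*\diamond w'].$$

*(c) If $w\in\mathcal D$ is separated at the given $(\varepsilon,\mu)$, then $\mathrm{Op}[w]$ maps $\ell^2$ into the domain of $H$, and $H\,\mathrm{Op}[w]=\mathrm{Op}[\mathsf Hw]$.*

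*Proof.* (a) Any $p$-derivative of the integrand in (2), multiplied by $\langle v\rangle^n$, is bounded by $C[K]_l(v-z)[L]_l(z)$ for some $l$.

For $w\diamond h$, use $[h]_l\in\ell^1$ and $L^2*\ell^1\subset L^2$. For $w^*\diamond w'$, Cauchy–Schwarz bounds the integral uniformly in $v$. Since $n$ is arbitrary, this gives rapid decay on $\Gamma$.

Apart from $V$, the coefficients of $\mathsf H$ and their derivatives are polynomially bounded in $y$, uniformly in $p$. This gives the bounds for $\mathsf Hw$.

The Taylor coefficients of $e^{-i\mu F}$, $a_j$ and $\phi(x+\frac\varepsilon2y)$ are polynomials in $y,z$ with coefficients in $C_b^\infty$. The same holds for the shifted factors $b(x+\frac\varepsilon2z)$ and $b(x-\frac\varepsilon2y)$. So all three operations keep Taylor coefficients separated.

(b) Put $M(y)=\langle y\rangle^d\sup_x|K(x,\varepsilon,\mu,y)|$. Since $\sum_\gamma\langle q-\gamma\rangle^{-2d}\le C$, Cauchy–Schwarz gives

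$$|(\mathrm{Op}[K]c)(q)|^2\le C\sum_\gamma M(q-\gamma)^2|c_\gamma|^2.$$

Integrating over $q\in G$ yields $\|\mathrm{Op}[K]\|\le C\|M\|_{L^2(G)}$. If the Taylor series vanishes, then $M\le C_n\varepsilon^n[K]_{n+d}$ for all $n$, because $|\mu|\le\varepsilon$. The product rules follow from (2) and Fubini's theorem.

(c) Put $y=q-\gamma$ and $x=\frac\varepsilon2(q+\gamma)$. Differentiating the line integral in $\Lambda$ gives

$$\big(D_{q_j}-\lambda A_j(\varepsilon q)\big)\Lambda(q,\gamma)=\Lambda(q,\gamma)\big(D_{q_j}+\mu a_j\big).$$

Also $D_q=D_y+\frac\varepsilon2D_x$, $\;V(q)=V(y)$ and $\varepsilon q=x+\frac\varepsilon2y$. This proves the identity for the differential expression of $H$ on finitely supported sequences $c$.

For such $c$, the function $\mathrm{Op}[w]c$ lies in $\langle q\rangle^{-n}H^2$ for every $n$. For large $n$, the differential expression is bounded from that space to $L^2$, and $C_c^\infty$ is dense in it. Hence $\mathrm{Op}[w]c$ is in the domain of $H$. Since $H$ is closed, (b) extends the identity to all of $\ell^2$. ∎

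### Step 2. The recursion

**Lemma 3.** *There are $w\in\mathcal D$ and $h\in\mathcal M$, with leading symbols $\varphi$ and $E+\phi$, such that the two defects*

$$\mathsf Hw-w\diamond h,\qquad w^*\diamond w-\delta_{v,0}I\tag{9}$$

*have vanishing Taylor series. Moreover, $w$ is separated at each $(\varepsilon,\mu)$.*

*Proof.* The Zak transform turns $y$ into $i\partial_\xi$ and $D$ into $D+\xi$. For $s=0,2$, it therefore identifies $\bigcap_n\langle y\rangle^{-n}H^s(\mathbb R^d)$ with the smooth equivariant $H^s(\mathbb T)$-valued functions. The frame $\varphi=P\varphi$ is smooth in $H^2(\mathbb T)$, by the Riesz formula for $P$.

At $\varepsilon=\mu=0$ the products are ordinary convolutions. The transforms of the defects are then

$$(H(\xi)+\phi(x))\hat w-\hat w\hat h,\qquad \hat w^*\hat w-I.$$

Both vanish for $\hat w=\varphi$ and $\hat h=E+\phi$.

Suppose that, for some $n\ge1$, the defects have no terms of degree less than $n$ in $(\varepsilon,\mu)$. Fix $j+k=n$, and let $-\varrho$ and $-\sigma$ be their coefficients of $\varepsilon^j\mu^k$. These are separated, and $\sigma^*=\sigma$.

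Add $\varepsilon^j\mu^k(u,e)$ to $(w,h)$. In degrees up to $n$ this changes only those two coefficients. It cancels them exactly when

$$H(\xi)\hat u-\hat uE-\varphi\hat e=\hat\varrho,\qquad \varphi^*\hat u+\hat u^*\varphi=\hat\sigma.\tag{10}$$

The scalar $\phi(x)$ has dropped out. To solve (10), consider

$$T(\xi):H^2(\mathbb T)^r\to L^2(\mathbb T)^r,\qquad T(\xi)X=\big(H(\xi)+iP(\xi)\big)X-XE(\xi).$$

At a fixed $\xi$, diagonalize $E(\xi)$. Then $T(\xi)$ is the direct sum of the operators $H(\xi)-E_l+iP$, where the $E_l$ are the selected eigenvalues. Each is invertible on $\operatorname{Ran}P$ because of the term $i$, and on $\operatorname{Ran}(1-P)$ because of the gap.

So $T(\xi)^{-1}$ exists. Like $T$, it is smooth and equivariant and commutes with $P$. Using $H(\xi)\varphi=\varphi E$ and $\varphi\varphi^*=P$, we see that (10) is solved by

$$\boxed{\ \hat u=T^{-1}(1-P)\hat\varrho+\tfrac12\varphi\hat\sigma,\qquad \hat e=\tfrac12[E,\hat\sigma]-\varphi^*\hat\varrho.\ }$$

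These operations do not involve $x$, so $u$ and $e$ are separated. We have $e\in\mathcal M$, and $u\in\mathcal D$ because $V:H^2\to L^2$ is bounded. Treating each monomial of degree $n$ in this way completes the induction.

It remains to sum the series by Borel's method. Let $w^{(n)}$ be its homogeneous part of degree $n$, and let $\chi\in C_c^\infty(\mathbb R^2)$ equal $1$ near $0$. Put

$$w=w^{(0)}+\sum_{n\ge1}\chi(t_n\varepsilon,t_n\mu)\,w^{(n)}.$$

For the $n$th term, the norm $\|[\,\cdot\,]_{n-1}\|_{L^2}$ is at most $C_n/t_n$. This remains true after applying $V$ or $\partial_y^\beta$ with $|\beta|\le2$. Choose $t_n\ge2^n(1+C_n)$. Then $w\in\mathcal D$ has the prescribed Taylor series, and the sum is finite at each $(\varepsilon,\mu)$. Sum $h$ in the same way. By Leibniz' rule, the Taylor series of (9) vanish. ∎

### Step 3. Conclusion

Set $\mu=\varepsilon\lambda$, $\;W_1=\mathrm{Op}[w]$ and $h_{\rm eff}=w^*\diamond\mathsf Hw\in\mathcal M$. By Lemma 2,

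$$H_{\rm eff}=\mathrm{Op}[h_{\rm eff}]=W_1^*HW_1$$

is bounded and self-adjoint.

Taylor's formula in $(\varepsilon,\mu)$ gives the stated expansions of $\hat h_{\rm eff}$ and $\hat w$. The weighted kernel norms control all derivatives of the symbols, and $\varepsilon^{n-k}\mu^k=\varepsilon^n\lambda^k$ accounts for the restriction $k\le n$. The leading terms are $E+\phi$ and $\varphi$.

Lemmas 2 and 3 give

$$W_1^*W_1=1+O(\varepsilon^\infty),\qquad HW_1=W_1\mathrm{Op}[h]+O(\varepsilon^\infty).$$

Hence $H_{\rm eff}=\mathrm{Op}[h]+O(\varepsilon^\infty)$. For small $\varepsilon$, the operator $W=W_1(W_1^*W_1)^{-1/2}$ is an isometry into the domain of $H$, and $W=W_1+O(\varepsilon^\infty)$. Since $HW_1$ and $H_{\rm eff}$ are uniformly bounded,

$$R:=HW-WH_{\rm eff}=O(\varepsilon^\infty).$$

*The projection.* Put $\Pi=WW^*$. Then $H\Pi=WH_{\rm eff}W^*+RW^*$. Subtracting the adjoint gives, on the domain of $H$,

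$$[H,\Pi]=RW^*-WR^*=O(\varepsilon^\infty).$$

*The unitary.* The operator $H\Pi$ is bounded and $H$ is not, so $1-\Pi$ has infinite rank. The complement of $\ell^2$ in $L^2(M^*)\otimes L^2(\mathbb T)$ is also infinite-dimensional. Therefore $W^*:\operatorname{Ran}\Pi\to\ell^2$ extends to a unitary $U$, and $U^*|_{\ell^2}=W$.

*The dynamics.* We have $U^*e^{-itH_{\rm eff}}U\Pi=We^{-itH_{\rm eff}}W^*$. Duhamel's formula gives

$$(e^{-itH}-U^*e^{-itH_{\rm eff}}U)\Pi=-i\int_0^te^{-i(t-s)H}R\,e^{-isH_{\rm eff}}W^*\,ds.$$

The norm of the right side is at most $|t|\,\|R\|=O(\varepsilon^\infty|t|)$. All bounds are uniform in $\lambda\in[0,1]$. ∎
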